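# Ground-state energy of a dilute Bose-Fermi mixture beyond second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the zero-temperature equation of state of a three-dimensional Bose-Fermi mixture to third order in the interspecies scattering length and to the fourth-order logarithm. The new terms are given in closed form for every mass ratio, and the remainder is uniform in the concentration. At fixed concentration the error is reduced from third to fourth order in the diluteness parameter, where two-body scattering data no longer determine the energy. For a small boson concentration we also obtain the two leading nonanalytic terms to all orders in the Bose-Fermi coupling. Landau damping changes Wu's logarithmic coefficient by an amount fixed by the number of fermions dressing each boson, and can reverse its sign.

## I. INTRODUCTION

Interactions mediated by a Fermi sea are now measured in atomic mixtures [1,2], but the controlled equation of state used to describe such mixtures stops at second order in the Bose-Fermi coupling. Saam [3] derived it for few fermions and Albus *et al.* [4] for many. Viverit and Giorgini [5] found the expression that covers both regimes. Their formula underlies the theory of Bose-Fermi droplets [6,7] and is the weak-coupling benchmark for resonant theories [8].

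Higher orders have been studied in limiting problems. Bishop [9] developed the low-density expansion for one impurity in a Fermi gas, and Trefzger and Castin [10] discussed its third-order term. Christensen *et al.* [11] found a logarithm in the energy of one impurity in a condensate. Wang and Tan [12] obtained the logarithm in the vacuum wave function of three particles of unequal mass. At finite boson density, the Lee-Huang-Yang energy has been evaluated with the lowest-order mediated interaction [13], and the mean-field interaction of polarons has been related to their dressing clouds [14].

In this paper we derive two results. Equation (25) gives the energy of the mixture at any concentration, up to a remainder of fourth order in the microscopic lengths. It contains a closed form for the third-order coefficient at arbitrary mass ratio. Equation (30) gives the energy through order $n_B^3\ln n_B$ without expanding in the Bose-Fermi coupling. It contains a logarithm produced by Landau damping. We have found neither result in the literature. Our methods are many-body perturbation theory and the effective-field-theory power counting of Refs. [15]. The remainders are established in that sense, not as rigorous operator bounds.

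Section II introduces the model and orders the diagrams. Sections II A-C evaluate the required terms, and Sec. II D combines them. Section II E treats arbitrary coupling. Section III gives numerical values, and Sec. IV concludes.

## II. THEORY

We consider a homogeneous mixture of bosons, with mass $m_B$ and density $n_B$, and spin-polarized fermions, with mass $m_F$ and density $n_F=k_F^3/6\pi^2$. We set $\hbar=1$ and write $\int_{\bf k}=\int d^3k/(2\pi)^3$. The Hamiltonian is $H_F+H_B+H_{int}$. Here $H_F$ describes an ideal Fermi gas, $H_B$ a Bose gas with scattering length $a>0$, and $H_{int}$ a short-range boson-fermion potential.

The phase shifts of this potential satisfy $p\cot\delta_0\simeq-1/b+rp^2/2$ and $\tan\delta_1\simeq-vp^3$. The scattering length $b$ can have either sign. We define

$$
g_{BB}=\frac{4\pi a}{m_B},\qquad g_{BF}=\frac{2\pi b}{m_R},\qquad m_R=\frac{m_Bm_F}{m_B+m_F},\qquad N(0)=\frac{m_Fk_F}{2\pi^2},\tag{1}
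$$

$$
w=\frac{m_B}{m_F},\qquad \lambda=\frac{1-w}{1+w},\qquad t={\rm artanh}\,\lambda=-\tfrac12\ln w,\qquad \alpha=\frac{2}{(k_F\xi)^2},\tag{2}
$$

where $\xi=(8\pi n_Ba)^{-1/2}$ is the healing length.

Let $R$ be the scale of the microscopic lengths, including $a$ and $|b|$, and let $\kappa=\max(k_F,\xi^{-1})$. The dilute limit is $\kappa R\to0$ at fixed potentials and masses. In estimates, $m$ denotes either mass. If the potentials have bound states, our results refer to the metastable gas.

Without $H_{int}$ the energy density is the sum of ${\cal E}_F=\frac35n_F\epsilon_F$, with $\epsilon_F=k_F^2/2m_F$, and the Lee-Huang-Yang-Wu energy [16]

$$
{\cal E}_B=\frac{2\pi an_B^2}{m_B}\Big[1+\frac{128}{15\sqrt\pi}\sqrt{n_Ba^3}+8\Big(\frac{4\pi}3-\sqrt3\Big)n_Ba^3\ln(n_Ba^3)+O(n_BR^3)\Big].\tag{3}
$$

We expand in the pseudopotential $g_{BF}\sum_{\bf k}\rho^B_{\bf k}\rho^F_{-\bf k}$ about the exact ground state of $H_F+H_B$. The term ${\bf k}=0$ is the constant $g_{BF}n_Bn_F$. The other terms generate linked graphs in which $N$ vertices join fermion loops to $c$ connected boson density correlators. Each correlator has at least two legs, so $N\ge2c$.

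A boson correlator carries a factor $n_B$, times $a/\xi$ for each internal loop. Apart from these factors it depends on $n_B$ and $a$ only through $\xi$. By dimensional analysis, a graph with $\ell$ such loops is of order $b^Nn_B^c(a/\xi)^\ell\kappa^{N+5-3c}/m$, with a further factor $(k_F/\kappa)^3$ if $k_F\ll\kappa$. Since $n_B\lesssim\kappa^2/a$, it is at most of order

$$
\frac{n_Bn_FR}{m}\,(\kappa R)^\nu,\qquad \nu=N-c+\ell,\tag{4}
$$

up to logarithms, which are examined below.

The only graph with $\nu=1$ is $(N,c,\ell)=(2,1,0)$, the term of Ref. [5]. At $\nu=2$ there are the graphs $(3,1,0)$, $(2,1,1)$ and $(4,2,0)$. There are also the first-order terms in $r$, in $v$, and in the boson-boson-fermion contact interaction.

### A. Second-order term

With $\epsilon^{B,F}_k=k^2/2m_{B,F}$ and $\omega_k^2=\epsilon^B_k(\epsilon^B_k+2g_{BB}n_B)$, the result of Ref. [5] is

$$
{\cal E}_2=n_Bg_{BF}^2\int_{\bf k}\int_{q<k_F}\left[\frac{2m_R}{k^2}-\frac{\epsilon_k^B}{\omega_k}\,\frac{\Theta(|{\bf q}+{\bf k}|-k_F)}{\omega_k+\epsilon^F_{|{\bf q}+{\bf k}|}-\epsilon^F_q}\right]\equiv\frac{12\,n_Bn_Fk_Fb^2}{m_R}\,S_2(w,\alpha).\tag{5}
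$$

At fixed concentration, $\alpha=(8/3\pi)(n_B/n_F)k_Fa$ is itself small. We therefore need the expansion of $S_2$ in $\alpha$. In Secs. II A and II B, integration momenta are in units of $k_F$.

Slice the Fermi sphere perpendicular to ${\bf k}$ and put $y={\bf q}\cdot\hat{\bf k}+k/2$. The particle-hole energy is $ky/m_F$. For $y>0$ the allowed area is $\pi[1-(y-k/2)^2]_+-\pi[1-(y+k/2)^2]_+$. Integration over $y$ gives

$$
S_2=\int_0^\infty dk\left[\frac13-\frac{1+w}{8w}\,\frac{k^2K}{\sqrt{k^2+\alpha}}\right],\tag{6}
$$

$$
K=\begin{cases}k(1+z)+2kz\ln z+f(z_+)-f(z_-),&k<2,\\[2pt] 2z_++(1-z_+^2)\ln\dfrac{z_++1}{z_+-1},&k>2,\end{cases}\tag{7}
$$

where $z=\sqrt{k^2+\alpha}/2w$, $z_\pm=z\pm k/2$ and $f(x)=(1-x^2)\ln(1+x)$.

Nonanalytic terms in $\alpha$ come only from $k\to0$. There $K/k=2+2z\ln z$, plus a power series in $z$ and $k^2$ that starts at second order and yields nothing nonanalytic before $\alpha^{5/2}$. The nonanalytic parts of $\int_0k^3(k^2+\alpha)^{-1/2}dk$ and $\int_0k^3\ln(k^2+\alpha)\,dk$ are $\frac23\alpha^{3/2}$ and $\frac14\alpha^2\ln\alpha$. Hence

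$$
S_2=\frac{1+\lambda}{8\lambda^2}\big[\lambda-(1-\lambda)^2t\big]+c_1\alpha-\frac{1+w}{6w}\,\alpha^{3/2}-\frac{1+w}{64w^2}\,\alpha^2\ln\alpha+O(\alpha^2).\tag{8}
$$

The first term is that of Ref. [4].

To find $c_1$, use the particle momentum ${\bf p}={\bf q}+{\bf k}$. At $\alpha=0$ the energy denominator is $D=d_\lambda/2m_R$, with $d_\lambda=({\bf p}-{\bf q})\cdot({\bf p}-\lambda{\bf q})$. For $x=q/p<1$ the angular averages are

$$
\begin{aligned}
\Big\langle\frac1{d_\lambda}\Big\rangle&=\frac{{\rm artanh}\,x+{\rm artanh}\,\lambda x}{(1+\lambda)pq},\qquad
\Big\langle\frac1{d_\lambda^2}\Big\rangle=\frac1{(p^2-q^2)(p^2-\lambda^2q^2)},\\
\Big\langle\frac1{d_1d_\lambda}\Big\rangle&=\frac{{\rm artanh}\,x-{\rm artanh}\,\lambda x}{(1-\lambda)pq(p^2-q^2)} .
\end{aligned}\tag{9}
$$

The term of Eq. (5) linear in $g_{BB}$ is $n_B^2g_{BB}g_{BF}^2\int_{p>1}\int_{q<1}[D^{-2}+(\epsilon^B_kD)^{-1}]$. For an integrand $p^{-4}F(x)$, the radial integrals reduce to $\frac12\int_0^1(1-x^2)F\,dx$. This gives

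$$
c_1=\frac{(1+\lambda)t}{8\lambda}+\frac1{4(1-\lambda)}\int_\lambda^1\frac{{\rm artanh}\,x}{x}\,dx .\tag{10}
$$

### B. Third-order term

The part of the $\nu=2$ graphs linear in $n_B$ describes one boson in the Fermi sea. The first vertex creates a particle-hole pair and the last annihilates it. The middle vertex scatters either the particle or, with opposite sign, the hole. After the bare coupling is eliminated in favor of $g_{BF}$, the third-order energy of the boson is

$$
g_{BF}^3\left[\int_{q<1}J(q)^2-\int_{p>1}H(p)^2\right],\qquad
J=\int_{\bf p}\Big[\frac{2m_R}{p^2}-\frac{\Theta(p-1)}{D}\Big],\qquad H=\int_{q<1}\frac1D .\tag{11}
$$

In this subsection all sums run over positive odd $n$. Define

$$
\phi(x)=\sum_n\frac{x^n}{n(2-n)}=\frac x2+\frac{1-x^2}2\,{\rm artanh}\,x,\qquad
\psi(x)=\sum_n\frac{x^n}{n(n+2)}=\frac{x-\phi(x)}{x^2}.\tag{12}
$$

Expanding the first average in Eq. (9) and integrating term by term gives

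$$
J(q)=\frac{m_R}{\pi^2}\frac{\phi(q)+\phi(\lambda q)}{(1+\lambda)q},\qquad
H(p)=\frac{m_R}{\pi^2}\frac{\psi(1/p)+\psi(\lambda/p)}{(1+\lambda)p}.\tag{13}
$$

The energy (11) is therefore $4k_F^5b^3S_3/\pi^3m_R$, where

$$
\begin{gathered}
(1+\lambda)^2S_3=T(1,1)+2T(1,\lambda)+T(\lambda,\lambda),\qquad T=T_p-T_h,\\
T_p(x,y)=\int_0^1\phi(xu)\phi(yu)\,du,\qquad T_h(x,y)=\int_0^1\psi(xu)\psi(yu)\,\frac{du}{u^2}.
\end{gathered}\tag{14}
$$

These integrals can be expressed through

$$
\begin{aligned}
Y&=\int_0^tu\coth u\,du=\frac{t^2}2+\frac{\pi^2}{12}+t\ln(1-w)-\frac12{\rm Li}_2(w),\\
W&=\int_0^tu\tanh u\,du=\frac{t^2}2-\frac{\pi^2}{24}+t\ln(1+w)-\frac12{\rm Li}_2(-w).
\end{aligned}\tag{15}
$$

The dilogarithmic forms apply for $w<1$. Both functions change sign under $w\to1/w$.

For equal arguments, integration by parts gives

$$
\begin{aligned}
T_p(\lambda,\lambda)&=\frac{15-10\lambda^2+3\lambda^4}{60}t^2-\frac{4W}{15\lambda}-\frac{(1-\lambda^2)(1-3\lambda^2)}{30\lambda}t+\frac1{30}+\frac{\lambda^2}{20},\\
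T_h(\lambda,\lambda)&=-\frac{3-10\lambda^2+15\lambda^4}{60\lambda^4}t^2+\frac{4\lambda Y}{15}+\frac{(1-\lambda^2)(3-\lambda^2)}{30\lambda^3}t-\frac1{30}-\frac1{20\lambda^2}.
\end{aligned}\tag{16}
$$

One can verify these by differentiation: $\lambda T_p$ and $T_h/\lambda$ vanish at $\lambda=0$, and their derivatives are $\phi^2$ and $\psi^2/\lambda^2$. The limit $\lambda\to1$ gives $T(1,1)=1/6-\pi^2/90$.

For unequal arguments we insert the series (12) and perform the sum that does not involve $\lambda$ by partial fractions. With $\sigma_n=1+\frac13+\dots+\frac1n$,

$$
T_p(1,\lambda)=-\sum_n\frac{\lambda^n}{n(n-2)(n+3)}\Big(\frac12+\frac{\sigma_n}{n+1}\Big),\qquad
T_h(1,\lambda)=\sum_n\frac{h_n\lambda^n}{n(n+2)} .\tag{17}
$$

Here $h_1=\pi^2/16-1/4$, $h_3=3/4-\pi^2/16$, and $h_n=[\frac12-\sigma_{n-2}/(n-1)]/(n-3)$ for $n\ge5$.

Integrating the identity $\sum\sigma_n\lambda^n=t/(1-\lambda^2)$ yields

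$$
\sum_n\frac{\sigma_n\lambda^n}{n}=Y,\qquad \sum_n\frac{\sigma_n\lambda^{n+2}}{n+2}=W,\qquad \sum_n\frac{\sigma_n\lambda^{n+1}}{n+1}=\frac{t^2}2 .
$$

Partial fractions and shifts of $n$ reduce Eq. (17) to these three sums and elementary ones. The terms in $\ln(1-\lambda^2)$ cancel, leaving

$$
\begin{aligned}
T_p(1,\lambda)&=\frac{5-\lambda^2}{30}Y+\frac{1-5\lambda^2}{60\lambda^3}t^2-\frac{(1-\lambda^2)(1-2\lambda^2)}{30\lambda^2}t+\frac\lambda{15}+\frac1{60\lambda},\\
T_h(1,\lambda)&=\frac{1-5\lambda^2}{30\lambda^2}W+\frac{\lambda(5-\lambda^2)}{60}\Big(t^2+\frac{\pi^2}4\Big)+\frac{(1-\lambda^2)(2-\lambda^2)}{30\lambda^2}t-\frac\lambda{60}-\frac1{15\lambda}.
\end{aligned}\tag{18}
$$

Collecting terms and writing $s=\lambda+1/\lambda$, we obtain

$$
\begin{aligned}
(1+\lambda)^2S_3(w)={}&\frac{1-\lambda}{15}\Big[(5+\lambda)Y-\frac{1+5\lambda}{\lambda^2}W\Big]+\frac{(s-2)(3s^3+8s^2-6s-28)}{60}\,t^2\\
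&-\frac{(s-2)(s+2)^2}{10}\,t+\frac{(s+2)(3s+4)}{60}-\frac{\pi^2}{360}(4+15\lambda-3\lambda^3).
\end{aligned}\tag{19}
$$

The singularities at $\lambda=0$ are removable, and $S_3(1)=1/6-\pi^2/90$.

The limit $w\to\infty$ provides an independent check. The right side of Eq. (19) then behaves as $-\pi^2(1+\lambda)^2/60$, which gives the energy $-k_F^5b^3/15\pi m_F$. This is the cubic term of Fumi's exact result [17] for a fixed scatterer, $-\pi^{-1}\int_0^{\epsilon_F}\delta_0\,d\epsilon$ with $\delta_0=-\arctan pb$.

The effective range and the $p$-wave enter through the forward amplitude $(2\pi/m_R)(b^2r/2+3v)p^2$. The relative momentum is $p=m_Rq/m_F$, and $q^2$ averages to $3k_F^2/5$. Altogether,

$$
{\cal E}_3=n_Bn_Fk_F^2\left[\frac{24\,b^3}{\pi m_R}S_3(w)+\frac{3\pi m_R}{5m_F^2}\,(b^2r+6v)\right].\tag{20}
$$

### C. Three-body logarithm

An ultraviolet logarithm must multiply a local operator. At order $R^4$ the only mixed operator available contains two bosons and one fermion. The operator with one boson and two identical fermions vanishes, and two-body operators with gradients first occur at orders $R^3$ and $R^5$.

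The logarithm comes from momenta $\kappa\ll p\ll1/R$, where the medium and the incoming momenta can be neglected. Its coefficient is thus that of three particles colliding at rest in vacuum. This coefficient is implicit in the wave function of Ref. [12], and we derive here the form needed for the energy.

Let $a_j$, $\mu_j$ and $g_j=2\pi a_j/\mu_j$ refer to the pair that does not contain particle $j$. Let $A_j$ be the sum of the other two scattering lengths. Put $\bar\mu^2=m_1m_2m_3/(m_1+m_2+m_3)$ and ${\cal L}=\ln(1/\kappa R)$.

In the multiple-scattering series, successive collisions involve different pairs. The first and last collisions, with their adjacent propagators, each supply a factor $4\pi A_j/q^2$, where $j$ is the spectator in the neighboring collision and $q$ is its momentum. With three collisions, the middle amplitude is off shell and equals $g_j/(1-a_jq\mu_j/\bar\mu)$. Its term linear in $q$ gives

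$$
\sum_j(4\pi A_j)^2\int_{\bf q}\frac{g_ja_j\mu_j}{\bar\mu\,q^3}=\frac{16\pi{\cal L}}{\bar\mu}\sum_j(a_jA_j)^2 .\tag{21}
$$

Four collisions give

$$
-\sum_{j\ne k}\int_{\bf p}\int_{\bf q}\frac{(4\pi)^2A_jA_k\,g_jg_k}{p^2q^2\,\big(p^2/2\mu_j+q^2/2\mu_k+{\bf p}\cdot{\bf q}/m_h\big)}=-16\pi{\cal L}\sum_{j\ne k}a_jA_j\,a_kA_k\,\frac{m_h\theta_h}{\mu_j\mu_k},\tag{22}
$$

where $h$ is the third index and $\sin\theta_h=\sqrt{\mu_j\mu_k}/m_h$.

To evaluate Eq. (22), use polar coordinates for $p/\sqrt{2\mu_j}$ and $q/\sqrt{2\mu_k}$. The radius gives ${\cal L}$. The polar angle gives $\arccos u/\sqrt{1-u^2}$, with $u=\hat{\bf p}\cdot\hat{\bf q}\sin\theta_h$. Its average over directions is $\pi\theta_h/2\sin\theta_h$.

The sum of Eqs. (21) and (22) is $-16\pi{\cal L}J^{(s)}$, with $J^{(s)}$ the combination defined in Ref. [12]. For identical bosons, multiplication by $n_B^3/6$ reproduces the logarithm of Eq. (3).

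For two bosons and a fermion, $a_jA_j$ takes the values $b(a+b)$, $b(a+b)$ and $2ab$, and $\bar\mu=m_B/\sqrt{1+2w}$. The angle for the fermion is $\theta=\arcsin[w/(1+w)]$, and that for each boson is $\pi/4-\theta/2$. Multiplying by $n_B^2n_F/2$, we find

$$
{\cal E}_{\log}=\frac{16\pi}{m_B}\,n_B^2n_F\,b^2L\,\ln(\kappa R),\tag{23}
$$

$$
L=\Big[\frac{(1+w)^2}{w}\theta-\sqrt{1+2w}\Big](a+b)^2+2(1+w)(\pi-2\theta)\,a(a+b)-2\sqrt{1+2w}\;a^2 .\tag{24}
$$

The $ab$ part of the first term reproduces the logarithm of Ref. [11]. The $ab$ part of the second involves a cubic boson vertex, which lies outside the Bogoliubov Hamiltonian used there.

Two limits can be checked directly. For $w\to0$, the $ab^3$ term of Eq. (23) is, per fermion, the $x^{-3}$ part of the Gross-Pitaevskii energy $\frac12g_{BB}n_B^2\int d^3x\,[(1-b/x)^2-1]^2$. For $w\to\infty$, two bosons at distance $x$ have the Born-Oppenheimer energy $4\pi n_Fb/[m_F(1+b/x)]$. Weighting it with $(1-a/x)^2$ gives $8\pi^2n_B^2n_Fb^2(a+b)^2\ln(\kappa R)/m_F$, as does Eq. (23).

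### D. Ground-state energy

We now show that the terms with $\nu=2$ equal ${\cal E}_3+{\cal E}_{\log}+O(n_B^2n_FR^4/m)$. For $k_F\xi\lesssim1$ this follows from Eq. (4), because $\kappa^2\sim n_Ba$.

For $k_F\xi\gg1$ we must exclude corrections such as $n_B^{3/2}$ or $n_B^2\ln\alpha$. They would appear as infrared divergences when the integrands are expanded to order $n_B^2$. That coefficient is the fourth-order Rayleigh-Schrödinger energy of two bosons in the Fermi sea. It has three independent momenta and three energy denominators, which are of two kinds.

(i) A state without a particle-hole pair has bosons at $\pm{\bf k}$. Its denominator $2\epsilon_k^B$ is integrable. It occurs twice with the same ${\bf k}$ only around a self-energy insertion. The insertion then combines with the Rayleigh-Schrödinger subtraction into $\Sigma({\bf k},-\epsilon^B_k)-\Sigma(0,0)=O(k^2)$, which restores convergence. This cancellation is why the total density, rather than the condensate density, multiplies Eq. (5).

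(ii) Pairs of momentum $k$ and energy $\Delta$ have spectral density at most $m_F^2\Delta/4\pi^2k$, with $\Delta=O(k)$. The integral of $(\Delta+\epsilon_k^B)^{-j}$ over $\Delta$ is therefore bounded for $j=1$ and is $O(k^{-1}|\ln k|)$ for $j=2$. Any two denominators tied to the same ${\bf k}$ and the same pair are thus integrable. The remaining denominator is integrated over a further momentum and gives a bounded function, like $J$ or $H$.

A divergence requires all three denominators to share ${\bf k}$ and the pair. Such a term has only two independent momenta and needs a third boson. It is of order $n_B^3$ and belongs to ${\cal E}_2$, where it produces the nonanalytic terms of Eq. (8). The coefficient of $n_B^2$ is therefore infrared finite.

Finally, Eq. (4) bounds the graphs with $\nu\ge3$ by $n_Bn_FR^4\kappa^3/m$, and $\kappa^3\lesssim n_F+n_B$. Their leading ultraviolet logarithms are corrections to Eq. (23) of relative order $\kappa R$. We arrive at

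$$
\boxed{\begin{aligned}
{\cal E}={}&{\cal E}_F+{\cal E}_B+\frac{2\pi n_Bn_F}{m_R}\bigg\{b+\frac6\pi k_Fb^2S_2(w,\alpha)+\frac{12}{\pi^2}k_F^2b^3S_3(w)\\
&+\frac{3m_R^2}{10m_F^2}k_F^2(b^2r+6v)+\frac{8\,n_Bb^2L}{1+w}\ln(\kappa R)\bigg\}+O\Big(\frac{n_Bn_F(n_B+n_F)R^4}{m}\Big),
\end{aligned}}\tag{25}
$$

uniformly in $n_B/n_F$. The first two terms in braces are the result of Ref. [5]. For $k_F\xi\lesssim1$ the logarithm is the leading correction to it. As $n_B\to0$ the leading correction is ${\cal E}_3$.

At fixed concentration, put $\eta=k_FR$ and measure ${\cal E}$ in units of $n_F\epsilon_F$. Equations (3), (8) and (25) then give in closed form all terms of orders $\eta$, $\eta^2$, $\eta^{5/2}$, $\eta^3$, $\eta^{7/2}$ and $\eta^4\ln\eta$. The formula of Ref. [5] has an error of order $\eta^3$. The complete logarithmic term is

$$
\frac{8n_B^2}{m_B}\Big\{2\pi n_Fb^2L+n_Ba^2\Big[2\pi(4\pi-3\sqrt3)a^2-\frac{(1+w)^2}{w^2}b^2\Big]\Big\}\ln\eta .\tag{26}
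$$

The remainder $O(\eta^4)$ cannot be reduced using two-body data alone. A boson-boson-fermion potential leaves those data unchanged and shifts ${\cal E}$ by a multiple of $n_B^2n_F$.

### E. Low boson concentration at arbitrary coupling

We now let $n_B\to0$ at fixed $n_F$, without expanding in $k_Fb$. We first hold the fermion chemical potential $\mu_F$ fixed. We assume that one boson forms a polaron of energy $E_p$ and mass $m^*$, and that the polarons form an unbound gas with scattering length $a^*>0$. At weak coupling, $4\pi a^*/m^*\simeq g_{BB}-N(0)g_{BF}^2$. The number of fermions in the dressing cloud is $\Delta N=-dE_p/d\mu_F$.

The condensate probes momenta $k\sim\sqrt{n_Ba^*}\ll k_F$ and frequencies $\omega\sim k^2/m^*$. Modes of higher energy generate local vertices. Nonlocal vertices arise only from low-energy particle-hole pairs.

A polaron at rest couples to these pairs through its forward scattering amplitude $\Gamma$ on the Fermi surface. This amplitude is the shift of $E_p$ per added fermion density, so $\Gamma=dE_p/dn_F=-\Delta N/N(0)$. The fermions do not interact with each other, so no particle-hole ladder modifies it.

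The exchange of one pair gives the interaction $-\Gamma^2N(0)[1-\pi m_F|\omega|/2k_Fk+\dots]$ at imaginary frequency. The static part is included in $a^*$. The rest has the Landau-damping form [18] $\gamma|\omega|/k$, with

$$
\gamma=\frac{m_F^2\Gamma^2}{4\pi}=\frac{\pi^3\Delta N^2}{k_F^2}.\tag{27}
$$

The effective action of the polaron field $\Psi$, with density $\rho=|\Psi|^2$, is

$$
\int d\tau\,d^3x\Big[\Psi^*\Big(\partial_\tau-\frac{\nabla^2}{2m^*}+E_p-\mu_B\Big)\Psi+\frac{2\pi a^*}{m^*}\rho^2+\frac{g_3}6\rho^3\Big]+\frac\gamma2\int_{\bf k}\int\frac{d\omega}{2\pi}\frac{|\omega|}{k}|\rho_{{\bf k}\omega}|^2+\dots\tag{28}
$$

Count $\omega$ and $n_B$ as $k^2$, and assign to each correction its degree $d$ relative to the Gross-Pitaevskii terms. A graph with $\ell$ loops and total degree $d$ is of order $n_B^{2+(\ell+d)/2}$.

The $\gamma$ vertex has $d=1$, and no other vertex does. Rotational invariance forbids a local term linear in the momenta. Gradient corrections and $g_3$ have $d\ge2$. Cuts through further pairs or polarons have additional phase space, and also have $d\ge2$.

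At tree level the field is uniform and static, so only $a^*$ and $g_3$ contribute. The graphs with $d=0$ and $\ell\le2$ give Eq. (3), with $a$ and $m_B$ replaced by $a^*$ and $m^*$. Through order $n_B^3$ only one other graph remains, with $\ell=d=1$.

Let $\epsilon_k^*$ and $\omega_k^*$ be the free and Bogoliubov dispersions of the polarons. The one-loop energy is

$$
\frac12\int_{\bf k}\int\frac{d\omega}{2\pi}\ln\big(\omega^2+\omega_k^{*2}+2n_B\epsilon_k^*\gamma|\omega|/k\big).
$$

Its term linear in $\gamma$ is $(n_B\gamma/\pi)\int_{\bf k}(\epsilon_k^*/k)\ln(\Omega_k/\omega_k^*)$. The frequency cutoff $\Omega_k\sim k_Fk/m_F$ does not depend on $n_B$, so the nonanalytic part is

$$
-\frac{n_B\gamma}{8\pi^3m^*}\int_0dk\,k^3\ln(k^2+16\pi n_Ba^*)\;\longrightarrow\;-\frac{8\gamma a^{*2}}{\pi m^*}\,n_B^3\ln n_B .\tag{29}
$$

Passing to fixed $n_F$ shifts $\mu_F$ by $-n_B\Delta N/N(0)+O(n_B^2)$. This adds $n_B^2\Delta N^2/2N(0)+O(n_B^3)$ to the energy, the term familiar from Refs. [14]. We obtain

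$$
\boxed{\begin{aligned}
{\cal E}={}&{\cal E}_F+E_pn_B+\Big[\frac{2\pi a^*}{m^*}+\frac{\Delta N^2}{2N(0)}\Big]n_B^2+\frac{256\sqrt\pi}{15m^*}(a^*n_B)^{5/2}\\
&+\frac{8\pi a^{*2}}{m^*}\Big[2\Big(\frac{4\pi}3-\sqrt3\Big)a^{*2}-\frac{\pi\Delta N^2}{k_F^2}\Big]n_B^3\ln\frac{n_B}{n_F}+O(n_B^3).
\end{aligned}}\tag{30}
$$

Both nonanalytic coefficients are thus fixed by $m^*$ and by the coefficients of $n_B$ and $n_B^2$.

At weak coupling, $\Delta N=-N(0)g_{BF}$, and Eq. (30) reproduces the $\alpha^{3/2}$ and $\alpha^2\ln\alpha$ terms of Eq. (8). The same $\gamma$ gives the phonon damping ${\rm Im}\,\omega=-n_B\gamma k/2m^*$, which reduces to the Landau damping found in Ref. [5].

A polaron condensate therefore behaves as an ordinary Bose gas at Lee-Huang-Yang order, but not at Wu's order. Its logarithm has the opposite sign to Wu's when

$$
|\Delta N|>\sqrt{\frac83-\frac{2\sqrt3}{\pi}}\;k_Fa^*\simeq1.25\,k_Fa^* .\tag{31}
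$$

At weak coupling this condition becomes $|b|/a>3.93\,w/(1+w)$.

## III. NUMERICAL VALUES

The table evaluates Eqs. (8) and (19), with $w$ taken as the ratio of mass numbers. The last column is ${\cal E}_3/{\cal E}_2$ in units of $k_Fb$, for $r=v=0$ and $\alpha\to0$.

| Bosons, fermions | $w$ | $S_2(w,0)$ | $S_3(w)$ | $2S_3/\pi S_2$ |
|---|---|---|---|---|
| $^{23}$Na, $^{40}$K | 0.575 | 0.2667 | 0.0863 | 0.206 |
| equal masses | 1 | 0.2500 | 0.0570 | 0.145 |
| $^{87}$Rb, $^{40}$K | 2.175 | 0.2065 | −0.0105 | −0.032 |
| $^{23}$Na, $^{6}$Li | 3.833 | 0.1662 | −0.0622 | −0.238 |
| $^{133}$Cs, $^{6}$Li | 22.17 | 0.0615 | −0.1476 | −1.53 |

The coefficient $S_3$ changes sign close to $w=2$. It is therefore accidentally small for the Rb-K mixture considered in Ref. [5]. For Cs-Li at $k_F|b|=0.3$, by contrast, the third-order term is 46% of the second-order one.

Hard spheres with equal masses and $a=b$ provide a benchmark for quantum Monte Carlo studies. Here $r=2b/3$ and $v=b^3/3$. With $\eta=k_Fb$ and $x=n_B/n_F$,

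$$
\begin{aligned}
\frac{{\cal E}-{\cal E}_F}{n_B\epsilon_F}={}&\frac{2(2+x)}{3\pi}\eta+\frac{2\eta^2}{\pi^2}+\frac{256\,x^{3/2}\eta^{5/2}}{45\sqrt6\,\pi^{5/2}}\Big(1-\frac{5\eta}\pi\Big)+\Big[\frac83+\frac{4\pi^2}{45}+\Big(\frac83+\frac{2\pi^2}3\Big)x\Big]\frac{\eta^3}{\pi^3}\\
&+\frac{8x}{9\pi^3}\Big[(4\pi-3\sqrt3)(2+x)-\frac{2x}\pi\Big]\eta^4\ln\eta+O(\eta^4).
\end{aligned}\tag{32}
$$

The limit $x\to0$ is the single-impurity problem of Ref. [9] and is not new.

## IV. CONCLUSIONS

We have carried the equation of state of a dilute Bose-Fermi mixture from second order to the fourth-order logarithm, for every mass ratio and concentration. For a dilute condensate in a Fermi sea we have also found the Lee-Huang-Yang and logarithmic terms to all orders in the interspecies coupling, and shown that Landau damping alters Wu's coefficient. The nonlogarithmic fourth-order terms have not been calculated. They require the three-body scattering hypervolumes and the fourth-order polaron energy.
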